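# The Optimal Diversity-Multiplexing Tradeoff of Large Cooperative Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal diversity-multiplexing tradeoff (DMT) of a fully connected, quasi-static Rayleigh network in which $n$ half-duplex, single-antenna nodes form up to $n/2$ source-destination pairs and may relay for one another. With $L\ge2$ automatic repeat request (ARQ) rounds and $n$ above an absolute constant, the tradeoff is $(n-1)(1-r_e/L)$ for every per-pair multiplexing gain $0<r_e<1/2$, and zero for $r_e>1/2$. Thus, up to the interference alignment limit, all pairs simultaneously obtain the tradeoff of an isolated $(n-1)\times1$ ARQ link. Without ARQ, the tradeoff of a large network is $(n-1)(1-r)$ for $r<1/3$, and the diversity gain grows linearly in $n$ for every $r<1/2$. The main tool shows that a static network can emulate chosen perturbations of its gains, to an extent that is controlled even during deep fades.

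## 1 Background

Azarian, El Gamal and Schniter [1] showed that ARQ lets two half-duplex users collect cooperative diversity without giving up the degrees of freedom of their common destination. Their analysis builds on the DMT [2], its ARQ extension [3], and dynamic decode and forward [4]. The DMT of single-destination relay channels has since been found in many cases [5]–[7].

Much less is known when each source has its own destination. Cooperative protocols for this setting reach full diversity by giving the users separate time slots, or by serving one user at a time [8]–[11]. Their multiplexing gain per pair therefore vanishes as the number of pairs grows. Interference alignment gives every pair a multiplexing gain of $1/2$ [12], [13], and cooperation cannot raise this value [14], [15]. However, a pair that relies on its direct link has diversity at most one. Alignment over static channels also fails at rational gains [16], which creates an additional outage set [17].

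Here we show that the two benefits are compatible, and we find the exact tradeoff. To our knowledge, no earlier scheme achieves both a diversity gain and a sum multiplexing gain that are linear in the size of this network. The difficulty is that a diversity gain of order $n$ requires the scheme to survive rare events. One node may be almost isolated, every direct link may be dead, or order $n$ algebraic relations may hold among the gains.

We borrow several ideas. Cancelling interference by repeating a symbol over two matched channel states is ergodic alignment [18]. Substituting variables in a polynomial constellation comes from aligned network diagonalization [19], where it is used for generic gains. Two-slot alignment with a multi-antenna relay appears in [20], and virtual antenna arrays in [21].

**Model.** There are $n$ nodes, of which $2K$ form $K$ pairs, with $2\le K\le n/2$. The link $e=(i,j)$ from node $j$ to node $i$ has gain $h_{ij}\sim\mathcal{CN}(0,1)$. The gains are independent and stay fixed over all rounds. In each slot a node either transmits or listens, and a listening node receives

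$$y_i=\sum_j h_{ij}x_j+z_i,\qquad z_i\sim\mathcal{CN}(0,1/\rho).$$

A round has $T$ slots, and each node spends energy at most $T$ per round. As in [1], blocks are long: $T$ may grow with $\rho$, and our schemes use $T=\lceil\log^3\rho\rceil$. Any node, including a destination, may relay. Initially a node knows only its incoming gains. Any further channel knowledge must be sent over the network itself.

Each message has $R_1T$ bits. After each round, every destination broadcasts one error-free ACK/NACK bit. Transmission ends when all these bits are ACKs, or after $L$ rounds. Let $P_E$ be the probability that some message is decoded incorrectly, and let $\eta=R_1/\mathbb E[\text{number of rounds}]$. The effective multiplexing gain *per pair* and the diversity gain are

$$r_e=\lim_{\rho\to\infty}\frac{\eta}{\log\rho},\qquad d=\liminf_{\rho\to\infty}\frac{-\log P_E}{\log\rho}.$$

The supremum of $d$ over all protocols is denoted by $d(r_e,L)$. For $L=1$ we write $r$ in place of $r_e$.

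Section 2 develops the scheme and treats $L=1$. Section 3 contains the main result, for $L\ge2$, and Section 4 concludes. These sections outline the arguments. Complete proofs are in the Appendix.

## 2 The Cooperative Interference Network

We begin with the converse. We then construct the emulation tool, bound its outage probability, and treat two complementary classes of channel realizations.

**Lemma 1.** *For all $n$ and $L$,*

$$d(r_e,L)\le(n-1)\Big(1-\frac{r_e}{L}\Big)\quad\text{for }0<r_e\le\tfrac12,\qquad d(r_e,L)=0\quad\text{for }r_e>\tfrac12 .$$

*This holds even with global channel knowledge and full-duplex nodes.*

*Proof (Sketch).* The first bound comes from the cut around one destination. The second adapts the argument of [14], [15] to a random number of rounds. ∎

Given constants $u>0$ and $N$, consider the integer polynomials in the gains and in $t=\rho^{-u/2}$ whose degree and coefficients are bounded by $N$. Let $\mathcal P$ consist of these polynomials and all their partial derivatives with respect to the gains. The size of $\mathcal P$ does not depend on $\rho$.

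**Lemma 2.** *For every $n$ and $\zeta\in(0,1)$ there are constants $u$, $N\ge n$ and $N_0$ such that the following holds for $\rho\ge N$. Let $H$ and $H'$ be gain matrices from a set of transmitters to a set of listeners, with entries of modulus at most $2\log\rho$. Suppose that*

$$\tfrac12|p(H)|\le|p(H')|\le2|p(H)| \tag{1}$$

*for every $p\in\mathcal P$ that involves only these links. Then nodes that know $H$ and $H'$ can use at most $(1+\zeta)N_0$ slots of the channel $H$, with inputs of modulus at most one, to emulate $N_0$ slots of*

$$y=H'x+z,\qquad |x_j|\le1,\qquad |z_i|^2\le\rho^{-1+\zeta}. \tag{2}$$

*The emulation succeeds whenever every physical noise sample has squared modulus at most $\rho^{-1+u/4}$.*

*Proof (Sketch).* A transmitter approximates its input by a polynomial expression evaluated at $H'$, and sends the same expression evaluated at $H$. A listener decodes the resulting expression and evaluates it at $H'$. ∎

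For a set $F$ of links and $e\in F$, define the *rigidity* $\delta_e^F$ as the least $\delta\in[0,\infty]$ such that

$$\Big|\frac{\partial p}{\partial h_e}(H)\Big|^2\le\rho^{\delta}|p(H)|^2\quad\text{for all }p\in\mathcal P\text{ involving only links of }F. \tag{3}$$

Rigidity is nondecreasing in $F$. Taking $p=h_e$ gives $|h_e|^2\ge\rho^{-\delta_e^F}$, so rigidity measures both fading and closeness to an algebraic relation.

**Lemma 3.** *Let $0<D\le n-1$. The following hold outside an event of probability at most $\rho^{-D+o(1)}$.*

*(a) After $O(\log^2\rho)$ slots, every node knows all gains, rounded to the grid $\rho^{-n}\mathbb Z[\mathrm i]$. From now on $H$ denotes the rounded gains.*

*(b) All $|h_e|\le\log\rho$, and every sequence $e_1,e_2,\dots$ of distinct links satisfies*

$$\sum_\ell\delta_{e_\ell}^{\{e_1,\dots,e_\ell\}}\le D. \tag{4}$$

*(c) The nodes can emulate (2) with $H'=H+U$ for any $U$ such that $|U_e|\le\rho^{-\delta_e^F/2}/(3n^2)$. Here $F$ is the set of links from the transmitters to the listeners.*

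*Proof (Sketch).* A link is rigid only if its gain lies near a root of one of finitely many polynomials. Part (c) follows from Taylor's formula. ∎

We write $H\in\mathcal G(D)$ when (b) holds. Adding dummy messages if necessary, assume that $K=\lfloor n/2\rfloor$. The *level* of a link is $1+\log|h_e|^2/\log\rho$, clipped to $[0,1]$. The *mean level* of a destination is the average level of its $n-1$ incoming links. For a source we use its outgoing links. By (4),

$$\text{every mean level is at least }1-\frac{D}{n-1}. \tag{5}$$

We say that $H$ *supports* $s$ if, for small $\zeta$ and large $\rho$, the emulated channels deliver all messages without error at $s\log\rho$ bits per pair and physical slot.

**Lemma 4.** *For every $\gamma>0$ there are $\gamma_0>0$ and $n_1$ with the following property. Let $n\ge n_1$, $0<s\le\frac13-\gamma$ and $D<(n-1)(1-s)$. If $H\in\mathcal G(D)$ and some source or destination has mean level below $s+\gamma_0$, then $H$ supports $s$.*

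*Proof (Sketch).* The weak node accounts for almost all of $D$. It is served in every slot, by each of its neighbors in turn. The other pairs align their signals around it, and the few pairs with rigid direct links use relays. ∎

**Lemma 5.** *For every $\gamma>0$ there is $n_2$ with the following property. Let $n\ge n_2$, $0<s<\frac12$ and $D\le(n-1)\min\{1-s,\,2-4s-\gamma\}$. If $H\in\mathcal G(D)$ and every source and destination has mean level at least $s+\gamma$, then $H$ supports $s$.*

*Proof (Sketch).* A small fraction of the nodes form a multi-antenna relay. After a bounded number of exceptional nodes are set aside, this relay repairs the rigid links, including dead direct links. The exceptional nodes are served at the same time by virtual antenna arrays. ∎

**Theorem 6.** *For every $\gamma>0$ there is $n_0(\gamma)$ such that, for all $n\ge n_0(\gamma)$,*

$$d(r,1)=(n-1)(1-r)\qquad\text{for }0<r\le\tfrac13-\gamma, \tag{6}$$

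$$d(r,1)\ge(n-1)\big(\min\{1-r,\,2-4r\}-\gamma\big)\qquad\text{for }0<r<\tfrac12. \tag{7}$$

*Proof (Sketch).* Every $H\in\mathcal G(D)$ is covered by Lemma 4 or Lemma 5. ∎

## 3 The Cooperative Interference Network with ARQ

On a typical channel, alignment alone delivers all messages in one round, and this determines the throughput. Cooperation is needed only on atypical channels, where all $L$ rounds are available. The required multiplexing gain is then $r_e/L<1/4$, which lies inside the range of (6).

**Theorem 7.** *There is an absolute constant $n_0$ such that, for all $n\ge n_0$, $2\le K\le n/2$ and $L\ge2$,*

$$d(r_e,L)=\begin{cases}(n-1)\left(1-\dfrac{r_e}{L}\right), & 0<r_e<\frac12,\\[2mm] 0, & r_e>\frac12.\end{cases} \tag{8}$$

*Proof (Sketch).* Combine Lemma 1 with the two-mode protocol just described. ∎

The first line of (8) is the tradeoff of an $(n-1)\times1$ ARQ channel [3]. A pair could do no better if all other traffic were removed and all other nodes became antennas of its source. With $K=\lfloor n/2\rfloor$ and one retransmission, the sum multiplexing gain can approach $K/2$ while every pair keeps a diversity gain above $3(n-1)/4$.

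## 4 Conclusions

In a large fully connected network with ARQ, interference limits the multiplexing gain to $1/2$ per pair. Below that limit, neither interference nor the half-duplex constraint costs any diversity.

Three questions remain open. The first is the exact tradeoff for $L=1$ and $1/3\le r<1/2$, where Lemma 1 and (7) leave a gap. The second is the smallest valid $n_0$; our constant is very large. The third is the behavior at finite $\rho$, since Lemma 2 is proved by compactness and gives no explicit threshold.

## 5 Appendix

*Rate $a$* means $a\log\rho$ bits. In Sections 5.4–5.6 the parameters are chosen in this order: $\gamma$; a small $\epsilon$ with $1/\epsilon$ an integer; $n$; $s$ and $D$; a small $\zeta\le\epsilon$; and finally $\rho\to\infty$. Constants in $O(\epsilon)$ and $O(\sqrt\epsilon)$ are absolute. We write $f\lesssim g$ for $f\le\rho^{o(1)}g$.

Our schemes time-share among boundedly many configurations. A random configuration is implemented by giving each outcome its share of the slots. Multi-hop traffic is pipelined over a growing number of sub-blocks. Since $T\gg\log^2\rho$, training, rounding of time shares and pipelining cost a vanishing fraction of the rate.

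We use Turán's theorem in the following form: a graph with $M$ vertices and average degree $\bar d$ has an independent set of size at least $M/(1+\bar d)$.

### 5.1 Proof of Lemma 1

Give $H$ to all nodes and let every node observe every slot. Denote the sources, destinations and messages by $\mathsf S_k$, $\mathsf D_k$ and $W_k$.

Fix $0<\epsilon<r_e/L$. With probability $\rho^{-(n-1)(1-r_e/L+\epsilon)+o(1)}$, all links into $\mathsf D_1$ have $|h|^2\le\rho^{r_e/L-1-\epsilon}$. The observations of $\mathsf D_1$, including the feedback, then carry at most $LT\log(1+n^2\rho^{r_e/L-\epsilon})+KL$ bits about $W_1$. Since $R_1\ge\eta$, Fano's inequality keeps the conditional error probability away from zero. Letting $\epsilon\to0$ gives the first bound.

For the second bound, let $\mathcal K$ be the event that all $|h_e|$ lie in $[1/C,C]$, and fix $H\in\mathcal K$. Give a genie the messages other than $W_1$ and $W_2$, all private randomness, the feedback bits, the sequence $y_{\mathsf D_1}$, and the sequences

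$$\tilde z_i=z_i-\frac{h_{i\mathsf S_2}}{h_{\mathsf D_1\mathsf S_2}}z_{\mathsf D_1},\qquad i\ne\mathsf S_2,\mathsf D_1 .$$

The genie first runs the decoder of $\mathsf D_1$. If $W_1$ is correct, it proceeds slot by slot. It computes the inputs of all nodes other than $\mathsf S_2$, extracts $h_{\mathsf D_1\mathsf S_2}x_{\mathsf S_2}+z_{\mathsf D_1}$ from $y_{\mathsf D_1}$, and computes the outputs of those nodes. It can therefore run the decoder of $\mathsf D_2$.

The conditional variance of $z_{\mathsf D_1}$ given the $\tilde z_i$ is at least a constant times $1/\rho$. By the energy constraint, each round that takes place gives the genie at most $T(\log\rho+O(1))$ bits about $(W_1,W_2)$. Whether a round takes place is determined by the past feedback. Fano's inequality, averaged over $\mathcal K$, gives

$$2R_1\big(\Pr\{\mathcal K\}-P_E\big)\le\mathbb E[\text{number of rounds}]\,(\log\rho+O(1)).$$

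Thus $P_E\ge\Pr\{\mathcal K\}-1/(2r_e)-o(1)$. For $r_e>1/2$ and large $C$, this is bounded away from zero. ∎

### 5.2 Proof of Lemma 2

Take an integer $N_0\ge\max\{n,6\}/\zeta$, and set

$$\kappa=N_0^{-2},\qquad u=\kappa^2/8,\qquad S=1/u,\qquad \epsilon_1=\kappa/10 .$$

Suppose that no $N$ works. Then there is a sequence of counterexamples $(\rho,H,H')$ with $N\to\infty$. Pass to a subsequence on which the transmitters and listeners are fixed and

$$\operatorname{val}(p)=\lim\frac{-\log|p(H)|^2}{\log\rho}\in(-\infty,\infty]$$

exists for every $p$ in the countable ring $\mathbb Q[(h_e),t,t^{-1}]$. By (1), $H'$ gives the same limits. The function val is a valuation. It vanishes on nonzero rationals, and it satisfies $\operatorname{val}(h_e)\ge0$ and $\operatorname{val}(t)=u$.

We work modulo the ideal $\{\operatorname{val}=\infty\}$. Only finitely many ring elements will occur, so this changes evaluations by less than any power of $1/\rho$. We construct an emulator for all late members of the sequence, which is a contradiction.

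**Step 1: a nearly invariant space.** Let $V_\ell$ be the rational span of the monomials of degree at most $\ell$ in the $h_e$, $t$ and $t^{-1}$. Its dimension grows at most polynomially in $\ell$. Hence, for some $\ell$, the spaces $V=V_\ell$ and $V^+=V_{\ell+1}$ satisfy $\dim V^+\le(1+\epsilon_1u/2)\dim V$.

The sets $\{\operatorname{val}\ge a\}$ are rational subspaces. Each of $V$ and $V^+$ therefore has an *adapted* basis, in which the valuation of a linear combination is the least valuation of a basis vector occurring in it. Let $a_k$ and $a_k^+$ count the basis vectors of $V$ and $V^+$ with valuation in $[ku,(k+1)u)$. Since $V$, $tV$ and $t^{-1}V$ lie in $V^+$,

$$a_k^+\ge\max\{a_{k-1},a_k,a_{k+1}\},\qquad\sum_k(a_k^+-a_k)\le\frac{\epsilon_1u}{2}\sum_ka_k .$$

Averaging over windows of $S$ consecutive indices gives a $k_0$ with $a:=a_{k_0}>0$ and $\sum_{k=k_0}^{k_0+S-1}(a_k^+-a_k)\le\epsilon_1a/2$. Multiply both spaces by $t^{-k_0}$, so that $k_0=0$. The first inequality above then gives

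$$(1-\epsilon_1)a\le a_k\le a_k^+\le(1+\epsilon_1)a,\qquad0\le k<S. \tag{9}$$

Let $\mathcal D$ consist of the combinations, with coefficients in $\{0,\dots,Q-1\}$, of the basis vectors of $V$ with valuation in $[0,1-\kappa)$. Rescale the basis of $V^+$ so that these vectors, and their products with each $h_e$, have integer coordinates. Let $\mathcal D^+$ consist of the integer combinations, with coefficients bounded by $CQ$, of the basis vectors of $V^+$ with nonnegative valuation.

For a suitable $C$ independent of $Q$, the set $\mathcal D^+$ contains $\mathcal D-\mathcal D$. It also contains the difference of any two sums $\sum_jh_{ij}d_j$ with $d_j\in\mathcal D-\mathcal D$. Fix $Q$ so large that $2CQ+1\le Q^{1+\epsilon_1}$, and put

$$J=\Big\lfloor\frac{(1-\kappa)\log\rho}{aS\log Q}\Big\rfloor .$$

**Step 2: separation.** Choose $\beta_1,\dots,\beta_J$ independently and uniformly in the unit disc. For $g\in(\mathcal D^+)^J$, define $g[H]=\sum_l\beta_lg_l(H)$ and $\operatorname{val}(g)=\min_l\operatorname{val}(g_l)$. We claim that some choice of the $\beta_l$ gives, for all such $g$,

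$$\operatorname{val}(g)<1-\kappa\quad\Longrightarrow\quad|g[H]|^2,\ |g[H']|^2\ge\tfrac14\rho^{-1+u}. \tag{10}$$

Delete from $g$ all coordinates of valuation at least $1$. This changes its evaluations by at most $\rho^{-1/2+o(1)}$. Now fix $k$ with $ku<1-\kappa$. By (9), the number of truncated tuples with valuation in $[ku,(k+1)u)$ is at most

$$Q^{(1+\epsilon_1)^2aJ(S-k)}\le\rho^{(1-\kappa/2)(1-ku)}.$$

Each such tuple has a component with $|g_l(H)|^2\gtrsim\rho^{-(k+1)u}$. Hence $\Pr\{|g[H]|^2\le\rho^{-1+u}\}\lesssim\rho^{-(1-ku)+2u}$, and the same holds for $H'$. The union bound is $\lesssim\rho^{2u-\kappa^2/2}$, which tends to zero. This proves (10).

**Step 3: covering.** By (9) and (10), the points $d[H']$ with $d\in\mathcal D^J$ are $\rho^{-1/2}$-separated, and there are at least $\rho^{1-3\kappa}$ of them. They lie in a disc of radius $\rho^{o(1)}$. Let $\Omega$ be the union of the discs of radius $\rho^{-1/2}/3$ around them.

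As in Ruzsa's covering lemma, choose a maximal subset $\Theta$ of the unit disc for which the translates $\theta+\Omega$ are disjoint. Comparing areas gives $|\Theta|\le\rho^{4\kappa}$. By maximality, every $x$ in the unit disc lies within $\rho^{-1/2}$ of a point $\theta+d[H']$ with $\theta\in\Theta$ and $d\in(\mathcal D-\mathcal D)^J$.

**Step 4: the emulator.** Transmitter $j$ approximates $x_j$ by $\theta_j+d_j[H']$ and sends $\rho^{-u/32}d_j[H]$, which has modulus below one. Listener $i$ obtains a noisy version of $g[H]$, where $g=\sum_jh_{ij}d_j$. It chooses the nearest candidate $\hat g$ of this form. The noise bound and (10) force $\operatorname{val}(g-\hat g)\ge1-\kappa$. Therefore

$$\Big|\hat g[H']-\sum_jh'_{ij}d_j[H']\Big|^2\lesssim\rho^{-1+\kappa}.$$

After $N_0$ such slots, each transmitter uses one additional slot to broadcast its $N_0$ values $\theta_j$. A square constellation with $O(\rho^{4/N_0})$ points suffices. If $|h_{ij}|^2\ge\rho^{-1+5/N_0}$, listener $i$ decodes these values and adds $h'_{ij}\theta_j$. Otherwise it omits this term, whose squared modulus is at most $4\rho^{-1+5/N_0}$. The total squared error is at most $\rho^{-1+6/N_0}\le\rho^{-1+\zeta}$, and the overhead is at most $n\le\zeta N_0$ slots. ∎

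### 5.3 Proof of Lemma 3

(a) Except with probability $O(\rho^{-(n-1)})$, all $|h_e|\le\log\rho$ and the links with $\rho|h_e|^2\ge1$ form a strongly connected digraph. This is because every directed cut has at least $n-1$ links.

The nodes take turns broadcasting all the rounded gains they know, and they repeat this cycle $n$ times. A listener uses only its links with $\rho|h_e|^2\ge1$. Each broadcast has $O(\log\rho)$ bits. Repeating each bit $O(\log\rho)$ times makes the total error probability smaller than $\rho^{-n}$.

(b) Fix the gains in $F\setminus\{e\}$. Each $p$ in (3) is then either identically zero in $h_e$, or satisfies $|p'/p|\le N/\operatorname{dist}(h_e,\text{roots of }p)$. There are boundedly many roots in total. The conditional probability that $\delta_e^F>y$ is therefore $O(\rho^{-y})$ for $0\le y\le n$. It follows that the conditional expectation of $\rho^{\min\{\delta_e^F,n\}}$ is $O(\log\rho)$.

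Apply this successively along a fixed sequence of links. By Markov's inequality, (4) fails for that sequence with probability at most $\rho^{-D+o(1)}$. The number of sequences does not depend on $\rho$.

(c) Since $\mathcal P$ is closed under differentiation, (3) can be iterated. Taylor's formula gives

$$|p(H+U)-p(H)|\le|p(H)|\Big(\exp\sum_e|U_e|\rho^{\delta_e^F/2}-1\Big)\le\tfrac12|p(H)| .$$

Thus Lemma 2 applies. The rounding error of the gains can be counted as noise. The noise condition of Lemma 2 fails in one of the $LT$ slots with probability smaller than any power of $1/\rho$. ∎

### 5.4 Four Auxiliary Facts

Put $\mu=\rho^{-\epsilon/2}/(3n^2)$. By Lemma 3(c), links of rigidity at most $\epsilon$ can be perturbed by up to $\mu$ in modulus. For $0\le b\le1$, let $\mathcal W_b$ be the part of $\rho^{-b/2}\mathbb Z[\mathrm i]$ in the centered square of side $1/n$. Put $\Gamma=\mathcal W_1$.

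**Fact A (decoding).** Let $y=cx+\xi+z$, where $|c|^2\ge\rho^{-\delta}$, $|z|^2\le\rho^{-1+\omega}$ and $\delta,\omega\ge0$. Suppose that $\xi$ lies in a set whose difference set has $O(\rho^b)$ points. Then every $\mathcal X\subseteq\Gamma$ has a subset of relative size $\gtrsim\rho^{-\delta-\omega-b}$ on which $y$ determines $x$. This remains true if $y$ is known only modulo $(c/n)\mathbb Z[\mathrm i]$.

Indeed, each point can be confused with $O(\rho^{\delta+\omega+b})$ others, so the subset can be chosen greedily.

**Fact B (protecting a link).** Suppose that node $p$ receives $hw+\sum_jh_{pj}x_j+z$, where $w\in\mathcal W_b$, $|z|^2\le\rho^{-1+\omega}$, $\omega>0$ is fixed, and $|h|^2\ge\rho^{-1+b+2\omega}$. Then $p$ can decode $w$ if each $x_j$ is confined to a suitable subset of $\Gamma$ of relative size $\gtrsim\rho^{-b}$.

To see this, cut the torus $\mathbb C/h\mathbb Z[\mathrm i]$ into $O(\rho^b)$ cells of diameter at most $|h|\rho^{-b/2}/(10n)$. Keep those $x_j$ for which $h_{pj}x_j$ falls in the most populated cell. Modulo $h\mathbb Z[\mathrm i]$, the interference is then a known constant, up to one tenth of the spacing of $h\mathcal W_b$.

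**Fact C (thinning).** Let the random set $A$ contain each node independently with probability $1-\epsilon$. For a node set $X$, let $\delta_e(X)=\delta_e^F$, where $F$ contains all links among $X$ and the two ends of $e$, except the reverse of $e$. This bounds the rigidity of $e$ in any slot that uses $e$ and whose active nodes lie in $X$. Put $\bar\delta_e(X)=\mathbb E\,\delta_e(A\cup X)$.

List the nodes in any order, and let $X_e$ be the set of nodes that precede both ends of $e$. For $H\in\mathcal G(D)$,

$$\epsilon^2\sum_e\bar\delta_e(X_e)\le D. \tag{11}$$

To prove this, order the links as follows. Those with an end in $A$ come first. The others follow in the order of their earlier ends. If $e$ has no end in $A$, all other links that enter the definition of $\delta_e(A\cup X_e)$ precede $e$. By (4), the sum of $\delta_e(A\cup X_e)$ over these links $e$ is at most $D$. The event that $e$ has no end in $A$ has probability $\epsilon^2$ and is independent of $\delta_e(A\cup X_e)$. Taking expectations gives (11).

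**Fact D (routing).** Let $V$ be a set of at least $3n/4$ nodes, with $n\ge8$. Suppose that each node is incident with at most $n/8$ *unusable* links within $V$. Suppose also that any matching of usable links can carry rate at least $1/4$ per slot on each of its links. Then traffic in which every node sends and receives total rate at most $\lambda$ can be delivered in a time fraction $O(\lambda)$, with an absolute constant.

Indeed, any two nodes are joined through at least $n/4$ intermediate nodes by usable links. Split each flow evenly among these nodes. Every node then has load $O(\lambda)$, and greedy edge coloring gives the schedule.

### 5.5 Proof of Lemma 4

Take $\gamma_0=\epsilon^5$. Let $v$ be a source or destination of mean level $a<s+\gamma_0$, and let $V$ contain the other nodes.

List $v$ first in Fact C, and move the $n-1$ links that define $a$ to the front of the link order. They contribute at least $(n-1)(1-a)$ to (4). The links within $V$ therefore contribute at most

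$$D-(n-1)(1-a)<\epsilon^5n .$$

Consequently $\sum_{e\subset V}\bar\delta_e(\{v\})\le\epsilon^3n$. Call a link within $V$ usable if $\bar\delta_e(\{v\})\le\epsilon^2$. At most $\epsilon n$ links are unusable. Likewise, at most $\epsilon^4n$ links within $V$ have $|h_e|^2<\rho^{-\epsilon}$.

**Step 1: the priority link.** Draw $A$, and then draw $q$ uniformly from $A\cap V$, or from $V$ if that set is empty. By symmetry, $q$ is uniform on $V$. The *priority link* goes from $q$ to $v$ if $v$ is a destination, and from $v$ to $q$ if $v$ is a source.

Let $h$ be the gain of this link and $\alpha$ its level, and put $b=(\alpha-2\zeta)^+$. In two consecutive slots the link carries independent symbols $w,w'\in\mathcal W_b$. It is silent if $b=0$.

Let a matching of usable links be given. A link $e=(i,j)$ of the matching is *active* if all of the following hold:

- Both ends lie in $A\setminus\{q\}$.
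- $\delta_e(A\cup\{v\})\le\epsilon$.
- $|h_{iq}|^2\ge\rho^{-\epsilon}$ when $v$ is a destination, and $|h_{qj}|^2\ge\rho^{-\epsilon}$ when $v$ is a source.

For $n\ge1/\epsilon$, each link of the matching is active with probability $1-O(\epsilon)$.

Each active transmitter sends the same symbol in both slots. In the second slot, each active link $e$ is perturbed by a number $U_e$ with $|U_e|\le\mu$. Subtracting its two outputs, listener $i$ obtains

$$U_ex_j+c_i(w'-w)+z, \tag{12}$$

where $c_i$ is the gain from the priority transmitter to $i$. All other signals cancel.

**Step 2: the rate of an active link.** We show that (12) carries rate $1-\alpha-O(\epsilon)$ while the priority link remains decodable. For $b=0$ this is Fact A, so assume $b>0$.

Let $\Xi$ be the difference set of the possible values of $c_i(w'-w)$, and put $\sigma^2=\rho^{-1+\zeta}$. Two symbols with difference $\Delta$ can be confused only if $U_e\Delta$ is within $4\sigma$ of $\Xi$. For $U_e$ uniform in the disc of radius $\mu$, this has probability at most

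$$\frac{16\sigma^2}{\mu^2|\Delta|^2}\,\big|\{\xi\in\Xi:|\xi|\le|\Delta|+4\sigma\}\big| . \tag{13}$$

We will use that $\sum|\Delta|^{-2}\lesssim\lambda^{-2}$ when $\Delta$ runs over the nonzero points of modulus at most $2$ in a square lattice of spacing $\lambda\ge1/\rho$.

*Suppose that $v$ is a destination.* Let $\mathcal X_j\subseteq\Gamma$ be the set given by Fact B, trimmed to $\rho^{1-b+o(1)}$ points. The set $\Xi$ lies in a square lattice of squared spacing at least $\rho^{-b-\epsilon}$. Since $|\Delta|\ge\rho^{-1/2}$, the bound (13) is at most $\rho^{-1+O(\epsilon)}(|\Delta|^{-2}+\rho^b)$. Summing over $\mathcal X_j$ shows that each symbol is confusable with at most $\rho^{O(\epsilon)}$ others on average.

*Suppose that $v$ is a source.* Let $\mathcal X_j$ be the part of $(h/h_{qj})\mathbb Z[\mathrm i]$ in the unit disc. Node $q$ removes all interference by reducing modulo $h\mathbb Z[\mathrm i]$. We have $|\mathcal X_j|\gtrsim\rho^{1-\alpha-\epsilon}$, $\sum|\Delta|^{-2}\lesssim\rho^{1-\alpha}$ and $|\Xi|=O(\rho^b)$. By (13), each symbol is again confusable with at most $\rho^{O(\epsilon)}$ others on average.

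In both cases, Turán's theorem gives a value of $U_e$ and a decodable subset of $\mathcal X_j$ with at least $\rho^{1-\alpha-O(\epsilon)}$ points.

Now average over $A$ and $q$. The priority links together carry rate at least $a-2\zeta-o(1)$ per slot, whichever matching is used. By (5), $a\ge1-D/(n-1)>s$. Hence, for small $\zeta$, they carry more than $s$ even after the emulation overhead. Each usable link of the matching carries rate at least

$$c=\frac{1-a}{2}-O(\epsilon)\ge\frac13$$

per slot, provided that $\epsilon$ is small relative to $\gamma$.

**Step 3: routing.** Call a pair *good* if it does not contain $v$ and its direct link is usable. At most $\epsilon n+1$ pairs are not good.

Good pairs use their direct links. Each remaining source other than $v$ spreads its data evenly over the good destinations to which it has usable links. There are at least $n/4$ of these. Similarly, each remaining destination other than $v$ collects its data evenly from good sources.

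These transmissions form a bipartite graph in which every node is busy for a time fraction at most $s/c+O(\epsilon)\le1-3\gamma+O(\epsilon)$. By the Birkhoff–von Neumann theorem, they can be scheduled in that time.

It remains to move the relayed data from the good destinations to the good sources. The data of the pair containing $v$ must also be moved to or from the nodes $q$, each of which handles rate at most $1/(n-1)$. All these loads are $O(\epsilon)$, so Fact D delivers them in time $O(\epsilon)$. The total time is less than one. ∎

### 5.6 Proof of Lemma 5

Put $s^*=s+\gamma/20$, and take $\sqrt\epsilon$ small relative to $\gamma$. If there is an unpaired node, it is not used.

**Step 1: exceptional pairs.** Start with $\mathcal E=\emptyset$. Suppose that some node outside $\mathcal E$ satisfies $\sum_e\bar\delta_e(\mathcal E)>\epsilon^8n$, where the sum is over its links to and from paired nodes outside $\mathcal E$. Add this node and its partner to $\mathcal E$, and repeat.

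Apply (11) with the nodes listed in the order of their selection. It shows that the process stops with $k\le\epsilon^{-10}$ *exceptional* pairs. Let $\mathcal E^+$ and $\mathcal E^-$ be their sources and destinations, and let $V$ contain the remaining, *ordinary*, nodes. By (11) again, $\sum_{e\subset V}\bar\delta_e(\mathcal E)\le n/\epsilon^2$.

Call a link within $V$ usable if $\bar\delta_e(\mathcal E)\le\epsilon^2$. Each node has at most $\epsilon^6n$ unusable links. Given a matching of usable links, activate those whose ends lie in $A$ and which satisfy $\delta_e(A\cup\mathcal E)\le\epsilon$. Repeating each symbol and perturbing the active links by $\mu$ gives an average rate of $\frac12-O(\epsilon)$ on each link. Thus Fact D applies to $V$.

For given $A$, let $B$ be the set of *bad* links, namely those within $A\cap V$ with $\delta_e(A\cup\mathcal E)>\epsilon$. Then $\mathbb E|B|\le n/\epsilon^3$, and each node has at most $\epsilon^7n$ bad links in expectation. Let $A^*$ contain the nodes of $A\cap V$ with at most $\epsilon^6n$ bad links. Each ordinary node lies in $A^*$ with probability at least $1-2\epsilon$. For large $n$, Markov's inequality shows that

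$$|B|\le n/\epsilon^4,\qquad|A^*|\ge(1-2\sqrt\epsilon)n$$

with probability $1-O(\sqrt\epsilon)$. The network stays idle for the other outcomes of $A$.

By Turán's theorem, $A^*$ contains at least $\epsilon^4n/10$ nodes with no bad link among them. From these nodes form $1/\epsilon$ disjoint *relay groups* of size $2m$, where $m=\lfloor\epsilon^5n/20\rfloor$. Split each group into $m$ listeners $R^-$ and $m$ transmitters $R^+$. For large $n$,

$$2(\epsilon^6n+k)m+|B|<m^2. \tag{14}$$

We run $1/\epsilon$ *sessions*, one for each relay group.

**Step 2: repairing the bad links.** The transmitters and listeners of a session lie in $A^*\cup\mathcal E$, outside its relay group. Let $U$ be any matrix with $|U_{ij}|\le\rho^{-2\epsilon}$ whose exceptional rows and columns vanish. We claim that the listeners can be given the two outputs

$$y=Hx+z,\qquad y'=Hx'+Ux+z', \tag{15}$$

with squared noise at most $\rho^{-1+O(\epsilon)}$. Here $x'_j=\kappa_jx_j$ with $\kappa_j\in[\frac12,1]$ for ordinary $j$, while $x'_j$ is unrestricted for exceptional $j$.

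In the first slot, $R^-$ observes $Fx$ plus noise. In the second, $R^+$ transmits through a matrix $G$. Denote the columns of $F$ by $f_j$ and the rows of $G$ by $g_i$. Perturb each entry of $F$ and $G$ that belongs to an ordinary link outside $B$, independently and uniformly in the disc of radius $\mu$.

For each bad link $e=(i,j)$ from a transmitter to a listener, choose an $m\times m$ matrix $\Lambda_e$ of unit Frobenius norm that satisfies the following conditions.

1. $g_{i'}\Lambda_e=0$ if $i'$ is exceptional, or if $i'\ne i$ and $(i',j)\in B$.
2. $\Lambda_ef_{j'}=0$ if $j'$ is exceptional, or if $j'\ne j$ and $(i,j')\in B$.
3. $g_{i'}\Lambda_ef_{j'}=0$ if $(i',j')\in B$, $i'\ne i$ and $j'\ne j$.
4. Row $l\in R^+$ vanishes if $(i,l)\in B$, and column $l\in R^-$ vanishes if $(l,j)\in B$.

By (14), there are fewer than $m^2$ homogeneous linear equations, so $\Lambda_e$ exists. None of the equations involves $g_i$ or $f_j$, so $\Lambda_e$ can be chosen independently of them.

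Some entry of $\Lambda_e$ has modulus at least $1/m$. By condition 4, the corresponding entries of $g_i$ and $f_j$ are both perturbed. Exposing these two perturbations in turn gives

$$\Pr\Big\{|g_i\Lambda_ef_j|<\frac{\mu^2}{4n^2m}\Big\}\le\frac1{2n^2}.$$

We can therefore fix perturbations for which $|g_i\Lambda_ef_j|\gtrsim\rho^{-\epsilon}$ for every such $e$. Put

$$\Lambda=\sum_{e=(i,j)}\frac{U_e}{g_i\Lambda_ef_j}\,\Lambda_e,\qquad M=G\Lambda F .$$

By conditions 1–3, $M$ agrees with $U$ on the bad links and vanishes on the exceptional rows and columns. The entries of $\Lambda$ and $M$ are $\lesssim\rho^{-\epsilon}$.

In the second slot, $R^+$ sends $\Lambda$ times the observation of $R^-$. Each remaining ordinary link $(i,j)$ from a transmitter to a listener is perturbed by $(U_{ij}-M_{ij})/\kappa_j$, which has modulus below $\mu$. This gives (15).

The set $R^+$ obtains its input over the air. First run the first slots of all sessions. Next, all sets $R^-$ transmit their observations twice, scaled by $1/(3n\log\rho)$. On the second transmission, the links from $R^-$ to $R^+$ within each group are perturbed by $\mu\Lambda$. None of these links is bad. By subtraction, every set $R^+$ obtains its input with squared error at most $\rho^{-1+O(\epsilon)}$. Finally, run the second slots. The $1/\epsilon$ sessions take $2/\epsilon+2$ slots in all.

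**Step 3: helpers for the exceptional nodes.** If $k=0$, skip this step and set $b=0$. Otherwise, let $X$ contain the nodes of $A^*$ that belong to no relay group and have not served as helpers in an earlier session. Then $|X|\ge(1-O(\sqrt\epsilon))n$.

Write $H(Y,Z)$ for the matrix of gains from $Z$ to $Y$. We choose disjoint sets $J^+,J^-\subset X$ of $k$ helpers each, such that

$$|\det H(\mathcal E^-,J^+)|^2\,|\det H(J^-,\mathcal E^+)|^2\ge\rho^{-D/(|X|-2k)}. \tag{16}$$

Build the first matrix one row at a time. Suppose that columns $j_1,\dots,j_{\ell-1}$ have been chosen. Append the links from $X$ into the $\ell$th exceptional destination to a sequence as in (4), starting with the links from those columns.

For any other column $j$, consider the $\ell\times\ell$ minor on columns $j_1,\dots,j_{\ell-1},j$. It belongs to $\mathcal P$, and its derivative with respect to its last entry is the preceding minor. By (3), the squared ratio of the new minor to the preceding one is at least $\rho^{-\delta}$, where $\delta$ is that entry's term in (4). Choose the column with the smallest such term. This term is at most the row's total contribution divided by $|X|-2k$.

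Continue the same sequence of links for the transpose of the second matrix, using $X\setminus J^+$. Then (4) gives (16).

Take an LQ factorization of the first matrix and a QR factorization of the second. Each exceptional node $w$ corresponds to one diagonal entry of a triangular factor. Let $\delta_w\ge0$ be least such that this entry has squared modulus at least $\rho^{-\delta_w}$. All entries are $\lesssim1$, so (16) gives

$$\sum_w\delta_w\le D/n+O(\sqrt\epsilon)\le2-4s^*. \tag{17}$$

Let $v$ maximize $\delta_w$, and put $b=(2s^*-1+\delta_v)^+$. From (17),

$$1-\delta_v+b\ge2s^*,\qquad1-b\ge2s^*,\qquad1-\delta_w-b\ge2s^*\quad(w\ne v). \tag{18}$$

Since $D/n\le1-s$, we also have $b\le s+\gamma/4$.

The mean level of $v$ is at least $s+\gamma$. Hence at least $(n-1)\gamma/2$ of the links that define it have level at least $s+\gamma/2$. Choose one more helper $q\in X\setminus(J^+\cup J^-)$ at the other end of such a link. If $b=0$, this helper is not needed.

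**Step 4: the signals.** An ordinary pair is *active* in a session if both its nodes lie in $A^*$ and neither is a relay or helper of that session. The transmitters are the active sources, $\mathcal E^+$ and $J^+$. The listeners are the active destinations, $\mathcal E^-$ and $J^-$. The helper $q$ transmits if $v\in\mathcal E^-$ and listens if $v\in\mathcal E^+$.

Put $\tau=\rho^{-3\epsilon}$. In (15), take $x'_j=(1-\tau)x_j$ on $J^+$ and $x'_j=x_j$ elsewhere. The nonzero entries of $U$ are:

- $U_{ij}=\tau$ on the direct links of active pairs;
- $U_{ij}=\tau h_{ij}$ for $j\in J^+$ and ordinary $i\notin J^-$;
- $U_{ij}=-\tau h_{ij}$ for $i\in J^-$ and ordinary $j\notin J^+$.

Listeners in $J^-$ form $y'_i-(1-\tau)y_i$, and all others form $y'_i-y_i$. Up to noise, the results are:

| Listener | Output |
|---|---|
| An active destination, with source $j$ | $\tau x_j$ |
| $\mathcal E^-$ | $-\tau H(\mathcal E^-,J^+)\,x_{J^+}$ |
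| $J^-$ | $\tau H(J^-,\mathcal E^+)\,x_{\mathcal E^+}$ |
| $q$, if listening | $0$ |

For now, treat the helpers as antennas of a single node. At $J^-$, apply the unitary QR factor and decode successively. At $J^+$, apply the inverse of the unitary LQ factor and use Tomlinson–Harashima precoding. That is, subtract the interference of the earlier streams modulo $\frac1n\mathbb Z[\mathrm i]$.

By Fact A, each exceptional node $w$ obtains rate $1-\delta_w-O(\epsilon)$ per session, and each active pair obtains $1-O(\epsilon)$. If $b>0$, we now give $v$ an additional rate $b$.

*Suppose that $v\in\mathcal E^-$.* Node $v$ also forms

$$y_v+\frac{y'_v-y_v}{\tau}=\sum_{j\notin J^+}h_{vj}x_j+\text{noise}.$$

The helper $q$ sends a symbol of $\mathcal W_b$. Its link has level at least $b+\gamma/4$, so Fact B lets $v$ decode this symbol. The active and exceptional sources each lose rate $b$. The streams to $\mathcal E^-$ lose nothing.

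*Suppose that $v\in\mathcal E^+$.* Node $v$ adds a symbol $\omega\in\mathcal W_b$ to $x'_v$. This adds $h_{iv}\omega$ to each output in the table. The helper $q$ decodes $\omega$, which is then subtracted from the outputs of $J^-$. By Fact A, the active and exceptional destinations each lose rate at most $b$. The streams from $\mathcal E^+$ lose nothing.

By (18), every active pair and every exceptional node obtains rate at least $2s^*-O(\epsilon)$ per session.

**Step 5: the cost of cooperation.** Assign each repetition of a session to an ordinary node, in cyclic order, which performs the joint encoding and decoding for the helpers. It receives the outputs of $J^-$ and sends the inputs of $J^+$, both quantized to precision $\rho^{-1/2}$. It also exchanges one symbol with $q$. Decoded data are passed to the nodes that will later encode them for $\mathcal E^-$.

A helper handles rate $O(1)$ in one session out of $1/\epsilon$, so its load is $O(\epsilon)$. The rotating assignment adds a load of $O(k/n)\le O(\epsilon)$ per node. By Fact D, all this traffic takes a time fraction $O(\epsilon)$.

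For each $A$, an ordinary node is a relay or helper in at most one session. Every ordinary pair is therefore active in a fraction $1-O(\sqrt\epsilon)$ of the sessions, on average over $A$. All pairs obtain rate at least $s^*-O(\sqrt\epsilon)>s$ per slot. ∎

### 5.7 Proof of Theorem 6

Let $r\le\frac13-\gamma$, $0<D<(n-1)(1-r)$ and $H\in\mathcal G(D)$. If some source or destination has mean level below $r+\gamma_0$, apply Lemma 4. Otherwise apply Lemma 5 with margin $\min\{\gamma,\gamma_0\}$, which is allowed because $1-r\le2-4r-3\gamma$. In both cases $H$ supports $r$, and the required network size depends only on $\gamma$.

By Lemma 3, $P_E\le\rho^{-D+o(1)}$. Letting $D\uparrow(n-1)(1-r)$ and using Lemma 1 proves (6).

For (7), let $D$ be its right side, which we may assume to be positive. By (5), all mean levels are at least $r+\gamma$. Lemmas 5 and 3 now give the bound. ∎

### 5.8 Proof of Theorem 7

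Lemma 1 gives the converse. For achievability, take $n_0=n_0(1/12)$ from Theorem 6. Fix $0<r_e<1/2$ and $0<D<(n-1)(1-r_e/L)$, and set $R_1=r_e\log\rho$. The first round begins with the training of Lemma 3. Choose $\epsilon$ small relative to $1-2r_e$, and take $\zeta\le\epsilon$.

Suppose first that $H\in\mathcal G(\epsilon)$. By (4), every rigidity is at most $\epsilon$. All sources repeat their symbols, and the direct links are perturbed by $\mu$ in the second slot. By subtraction and Fact A, every pair obtains rate $\frac12-O(\epsilon)>r_e$. All messages are delivered in the first round, and all destinations send ACKs.

Otherwise, the destinations request all $L$ rounds. Since $r_e/L<\frac14=\frac13-\frac1{12}$, the proof of Theorem 6 shows that every $H\in\mathcal G(D)$ supports $r_e/L$. The messages are then delivered within $LT$ slots.

By Lemma 3, the first case has probability tending to one. The expected number of rounds therefore tends to one, and the effective multiplexing gain is $r_e$. Lemma 3 also gives $P_E\le\rho^{-D+o(1)}$. Letting $D\uparrow(n-1)(1-r_e/L)$ completes the proof. ∎
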